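\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\X}{{\mathcal{X}}}

\title{Degree-one maps onto infinitely many \\ aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In each dimension $n \geq 4$, we construct a closed aspherical manifold that has degree-one maps onto infinitely many homotopy types of closed aspherical manifolds. The finiteness theorem of Soma and Liu therefore does not extend beyond dimension three. For $n \geq 5$ we also construct an infinite descending chain of such maps.
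\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ and $M'$ be closed, connected, oriented $n$-manifolds. One says that $M$ \emph{1-dominates} $M'$ if there is a map
$$f: M \longrightarrow M'$$
of degree one. Such a map is surjective on fundamental groups and on homology, and it does not increase simplicial volume. It is natural to regard $M'$ as simpler than $M$, and to ask whether only finitely many manifolds are simpler than a given one. For irreducible 3-manifolds this question is due to Rong \cite[Problem 3.100]{Kir}. It was answered affirmatively by Soma \cite{Soma} for hyperbolic targets and, after further work including \cite{WZ} and \cite{BRW}, by Liu \cite{Liu} in general. Much less is known in higher dimensions, where the available finiteness results place strong restrictions on the target. For example, finiteness holds for real hyperbolic targets (see the discussion of \cite[Theorem 2.10]{dlH}), and for 4-dimensional targets with finite abelian fundamental group \cite{SWW}.

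Here we settle the question for \emph{aspherical} targets, meaning those with contractible universal cover. These are the higher-dimensional counterparts of the irreducible 3-manifolds with infinite fundamental group. To our knowledge, this case was open in every dimension $n \geq 4$.

\begin{theorem}\label{main}
For each $n \geq 4$ there are closed, oriented, smooth, aspherical $n$-manifolds $M, M_1, M_2, \ldots$ and degree-one maps $f_i: M \rightarrow M_i$ such that the groups $\pi_1(M_i)$ are pairwise non-isomorphic.

Each $f_i$ induces an isomorphism on integral homology. Moreover, whenever $i \neq j$ there is a finite group $F$ with
$$\vert \Hom(\pi_1(M_i), F) \vert \neq \vert \Hom(\pi_1(M_j), F) \vert.$$
\end{theorem}

Finiteness is elementary in dimensions one and two. Together with Liu's theorem, this gives a complete answer.

\begin{corollary}
The statement that every closed, oriented $n$-manifold 1-dominates only finitely many homotopy types of closed aspherical manifolds is true if and only if $n \leq 3$.
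\end{corollary}

Rong \cite{Rong} also showed that, in any infinite sequence of composable degree-one maps between geometrizable 3-manifolds, the maps are eventually homotopy equivalences. This fails too, at least from dimension five on.

\begin{theorem}\label{chain}
For each $n \geq 5$ there is an infinite sequence
$$M^{(0)} \longrightarrow M^{(1)} \longrightarrow M^{(2)} \longrightarrow \cdots$$
of degree-one maps between closed, oriented, smooth, aspherical $n$-manifolds with pairwise non-isomorphic fundamental groups.
\end{theorem}

The closest earlier work is that of Leary \cite{Lea}, which builds on Bestvina-Brady \cite{BB}. Leary combines his generalized Bestvina-Brady groups with the reflection trick of Davis \cite{Dav}. He obtains, for each $n \geq 4$, a closed aspherical $n$-manifold having uncountably many acyclic regular covers with non-isomorphic deck groups. These deck groups satisfy Poincar\'{e} duality, but all except countably many fail to be finitely presented, and so are not fundamental groups of closed manifolds. We use the same groups and the same trick, and we have two further problems to solve.

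The first is to make the targets manifolds. In dimension four, Poincar\'{e} duality and finite presentability are not enough for this \cite{OAI}. We construct a single compact 4-manifold containing infinitely many copies of a certain homology ball, and any one of these copies can be exchanged for a contractible manifold. (Modifications of a chamber of the reflection trick were used for a different purpose in \cite{DHHRS}.)

The second problem is to tell the targets apart. The homology balls are all carried to one another by a homeomorphism, so the modified chambers all have the same fundamental group. We get around this by writing the closed manifold as a double, modifying the two halves independently, and counting flat connections with finite structure group. The counts are inner products of vectors associated with the halves, and positivity of the inner product forces infinitely many different outcomes. Positivity of this kind was used to distinguish 3-manifolds by Calegari-Freedman-Walker \cite{CFW}.

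\section{Background}

Homology has integer coefficients unless otherwise indicated. A space or group is \emph{acyclic} if it has the homology of a point. Aspherical spaces are understood to be connected. In dimension four we work with PL manifolds, and we use without comment that each of these has a compatible smooth structure. Our reference for regular neighborhoods is \cite{RS}.

\subsection{Flat connections with finite structure group}

Let $F$ be a finite group. Suppose $X$ is a finite complex and $P \subset X$ is a finite set that meets every component. Write $\R(X, P; F)$ for the set of isomorphism classes of flat principal $F$-bundles on $X$ that are equipped with a trivialization over $P$. Holonomy identifies this with the finite set of homomorphisms from the fundamental groupoid $\pi_1(X, P)$ to $F$. When $X$ is connected we therefore have
$$\R(X, P; F) \cong \Hom(\pi_1(X), F) \times F^{\vert P \vert - 1}.$$

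Now fix a non-empty finite complex $\Sigma$, and let $P$ consist of exactly one point in each of its components. To a connected finite complex $X \supset \Sigma$ we associate the vector
$$z_F(X) \in \bb{R}^{\R(\Sigma, P; F)}$$
whose coordinate at $\xi$ is the number of elements of $\R(X, P; F)$ that restrict to $\xi$. Up to normalization, this is the untwisted Dijkgraaf-Witten invariant \cite{DW}, \cite{FQ}. Its coordinate at the trivial bundle is
\begin{equation}\label{trivialcoord}
z_F(X)(1) = \vert F \vert^{\vert P \vert - 1} \cdot \vert \Hom_\Sigma(\pi_1(X), F) \vert,
\end{equation}
where $\Hom_\Sigma$ denotes the set of homomorphisms that are trivial on all loops in $\Sigma$. Suppose $X' \supset \Sigma$ is a second connected finite complex. By van Kampen's theorem for groupoids, an element of $\R(X \cup_\Sigma X', P; F)$ is a pair of elements over $X$ and $X'$ with equal restrictions to $\Sigma$. In terms of the standard inner product, this says
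\begin{equation}\label{gluing}
\langle z_F(X), z_F(X') \rangle = \vert F \vert^{\vert P \vert - 1} \cdot \vert \Hom(\pi_1(X \cup_\Sigma X'), F) \vert.
\end{equation}
We will use positivity in the following form.

\begin{lemma}\label{gram}
Let $J$ be a set. For each finite group $F$, let $\left\{ x_i(F) \right\}_{i \in J}$ be a family of vectors in a Euclidean space, and assume that for fixed $F$ this family takes only finitely many values. If infinitely many of the functions $F \mapsto x_i(F)$ are distinct, then so are infinitely many of the functions
$$F \longmapsto \langle x_i(F), x_j(F) \rangle, \qquad (i, j) \in J \times J.$$
\end{lemma}

\begin{proof}
Suppose the inner products give only finitely many functions. Then there are also only finitely many functions $d_{ij}(F) = \Vert x_i(F) - x_j(F) \Vert^2$. For each of these that is not identically zero, pick a group on which it does not vanish. This produces a finite list $F_1, \ldots, F_r$. If $x_i$ and $x_j$ agree on the list, then $d_{ij}$ is identically zero, and so $x_i = x_j$. There are only finitely many possibilities for $(x_i(F_1), \ldots, x_i(F_r))$, hence only finitely many for $x_i$.
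\end{proof}

\subsection{The reflection trick}

Let $Z$ be a closed, oriented, triangulated 3-manifold, with first and second barycentric subdivisions $Z'$ and $Z''$. For a vertex $s$ of $Z'$, let $Z(s)$ be its closed star in $Z''$. For $0 \leq j \leq 3$, let $Z_j$ be the union of the $Z(s)$ over the barycenters $s$ of the $j$-simplices of $Z$. Then $Z_j$ is a disjoint union of balls; these are the $j$-handles of the handle decomposition determined by the triangulation.

Write $\epsilon_0, \ldots, \epsilon_3$ for the standard basis of $(\bb{Z}/2)^4$. Suppose that for each $c \in (\bb{Z}/2)^4$ we are given a finite complex $X_c$ containing $Z$. Define
$$\D(X_\bullet) = \Big( \bigsqcup_c \left\{ c \right\} \times X_c \Big) \Big/ \sim,$$
where the relation is generated by $(c, z) \sim (c + \epsilon_j, z)$ for $z \in Z_j$. We call the sixteen spaces $X_c$ the \emph{chambers}. The next lemma is due to Davis \cite{Dav}, \cite[Chapter 11]{Dbook}. It is usually stated with all chambers equal, so we recall the argument.

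\begin{lemma}\label{davis}
If each $X_c$ is aspherical, then $\D(X_\bullet)$ is aspherical. If each $X_c$ is a compact, oriented 4-manifold with boundary $Z$, then $\D(X_\bullet)$ is a closed, oriented 4-manifold.
\end{lemma}

\begin{proof}
Let $W$ be the right-angled Coxeter group with a generator for each vertex of $Z'$, in which adjacent vertices commute. Let $\lambda: W \rightarrow (\bb{Z}/2)^4$ send the barycenter of a $j$-simplex to $\epsilon_j$. Form a space $\widehat{\D}$ from the disjoint union of the $\left\{ w \right\} \times X_{\lambda(w)}$ by identifying $(w, z)$ with $(ws, z)$ for $z \in Z(s)$. The stabilizer in $W$ of a point is conjugate to the subgroup generated by the vertices of a (possibly empty) simplex of $Z'$, and $\lambda$ is injective on these subgroups. Hence $\ker \lambda$ acts freely, and $\widehat{\D} \rightarrow \D(X_\bullet)$ is a covering map.

List the elements of $W$ in order of non-decreasing word length. The chamber indexed by $w \neq 1$ meets the union of the earlier chambers in the union of those $Z(s)$ for which $ws$ is shorter than $w$. These $s$ span a simplex of $Z'$; see \cite[Sections 4.7 and 8.1]{Dbook}. The intersection is thus a regular neighborhood of a simplex in $Z$, and so is contractible. A union of two aspherical complexes along a contractible subcomplex is aspherical. It follows that $\widehat{\D}$ is an increasing union of aspherical complexes, which proves the first claim.

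In the manifold case, the balls $Z(s)$ give $X_c$ the structure of a manifold with corners. At a corner of codimension $k$, exactly $2^k$ chambers fit together like the orthants of $\bb{R}^k$. So $\D(X_\bullet)$ is a closed manifold. We orient it by reversing the orientation of $X_c$ whenever $c$ has an odd number of non-zero entries.
\end{proof}

\subsection{An aspherical homology ball}

Recall that a simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. The construction of the two manifolds in the next lemma is a version of one by Lickorish \cite{Lic}.

\begin{lemma}\label{ball}
There are compact, oriented 4-manifolds $B$ and $C$ with $\partial B = \partial C$, such that
\begin{itemize}
\item $C$ is contractible,
\item $B$ is a regular neighborhood of a 2-dimensional flag subcomplex $L$ of a triangulation of $B$,
\item $L$ is acyclic and aspherical, and
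\item $Q = \pi_1(L)$ has a non-trivial finite quotient.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the disjoint sets of integers
$$J_1 = \left\{ 1, \pm 4, \pm 6, \ldots, \pm 100 \right\}, \qquad J_2 = \left\{ -2, 3, \pm 5, \pm 7, \ldots, \pm 101 \right\}.$$
Let $r_i = \prod_{j \in J_i} ab^j$, with the factors in any order, and put $Q = \langle a, b \mid r_1, r_2 \rangle$. The exponent sums of the relators are $(99, 1)$ and $(100, 1)$. These form a basis of $\bb{Z}^2$, so the presentation complex is acyclic.

A subword running from one occurrence of $a^{\pm 1}$ to the next appears in only one position among the cyclic words $r_1^{\pm 1}, r_2^{\pm 1}$. A piece therefore contains at most one letter $a^{\pm 1}$, and has length at most $203$. Both relators have length greater than $5000$, and neither is a proper power. Thus the presentation satisfies $C'(1/6)$, its presentation complex is aspherical, and $Q \neq 1$; see \cite{LS}. Finitely presented $C'(1/6)$ groups are residually finite by Wise \cite{Wise} and Agol \cite{Agol}, so $Q$ has a non-trivial finite quotient.

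Inverting a relator, or multiplying one relator by the other, does not change the homotopy type of the presentation complex. We may therefore replace the relators by words $a u_1$ and $b u_2$, where each $u_i$ is a product of conjugates of $\left[ a, b \right]^{\pm 1}$.

Start with a split union of two Hopf links $x_1 \cup y_1$ and $x_2 \cup y_2$ in $S^3$. Write $x = x_1 \cup x_2$ and $y = y_1 \cup y_2$, and let $a, b$ be the meridians of $x_1, x_2$. Push fingers of $x_1$ and $x_2$ into a small ball meeting $y_i$, and replace the resulting trivial three-string tangle by the Borromean tangle. This multiplies the class of $y_i$ in $\pi_1(S^3 - x)$ by the commutator of the meridians of the two fingers. By choosing the fingers suitably, we can obtain any conjugate of $\left[ a, b \right]^{\pm 1}$. On the other hand, the Borromean tangle becomes trivial when any one string is deleted. So $x$ and $y$ each remain an unlink, and the free homotopy class of $x_j$ in $S^3 - y$ does not change. After finitely many of these moves, $y_1, y_2$ represent $au_1, bu_2$, while $x_1, x_2$ still represent the meridians of $y$.

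Let $B$ be the handlebody given by dotting $x$ and attaching 0-framed 2-handles along $y$. Define $C$ by exchanging the roles of $x$ and $y$. Both have boundary the 0-surgery on $x \cup y$. The manifold $C$ has the homotopy type of the complex of a trivial presentation, and so is contractible. The manifold $B$ has the homotopy type of our presentation complex for $Q$, and it is a regular neighborhood of a 2-dimensional spine. Triangulate $B$ with this spine as a subcomplex $L$. After a barycentric subdivision, $L$ is flag.
\end{proof}

We fix $B$, $C$, $L$ and $Q$ for the rest of the paper. Note that $Q$ is an acyclic group.

\subsection{Generalized Bestvina-Brady groups}

The universal cover $\widetilde{L}$ is a contractible flag complex. Let $A$ be its right-angled Artin group: this has a generator for each vertex of $\widetilde{L}$, and adjacent vertices commute. The deck group $Q$ acts on $A$, and we set
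$$\Gamma = A \rtimes Q, \qquad G = \ker (\chi: \Gamma \rightarrow \bb{Z}),$$
where $\chi$ sends each vertex to $1$ and is trivial on $Q$. Fix a vertex $t$ of $\widetilde{L}$. For $m \in \bb{Z}$ and $S \subset \bb{Z}$, write
$$Q_m = t^{-m} Q t^m \subset G,$$
and let $K_S$ be the normal closure in $G$ of the $Q_m$ with $m \in S$. Up to indexing, the quotients $G / K_S$ are the groups $G_L(S)$ of \cite{Lea}. Lemmas \ref{level} and \ref{kernel} are essentially contained in that paper. We include proofs because we need the particular descriptions below.

Let $L^0$ be the vertex set of $L$. Using barycentric coordinates, we view $L$ as a subset of $\bb{R}^{L^0}$. For a simplex $\tau$ of $L$, let $(\bb{R}/\bb{Z})^\tau \subset (\bb{R}/\bb{Z})^{L^0}$ be the corresponding coordinate torus. The union of these tori is the \emph{Salvetti complex} $\bb{T}_L$. Define
$$Y = \Big\{ y \in \bb{T}_L \; \Big| \; \sum_v y_v = \tfrac{1}{2} \Big\}, \qquad s_m: L \longrightarrow Y, \quad s_m(x) = \left( m + \tfrac{1}{2} \right) x.$$

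\begin{lemma}\label{level}
The space $Y$ is aspherical with fundamental group $G$. The image of $\pi_1(L)$ under $s_m$ is conjugate to $Q_m$.
\end{lemma}

\begin{proof}
Let $\X$ be the universal cover of the Salvetti complex of $\widetilde{L}$. This is a contractible cube complex with vertex set $A$. The group $\Gamma$ acts on $\X$ with quotient $\bb{T}_L$, and $Q$ is the stabilizer of the vertex $1$. Since $Q$ acts freely on the simplices of $\widetilde{L}$, the group $\Gamma$ acts freely on the cubes of positive dimension.

Extend $\chi \vert_A$ affinely over the cubes to get $f: \X \rightarrow \bb{R}$. This is a Morse function in the sense of \cite{BB}, and all of its ascending and descending links are copies of $\widetilde{L}$. By the Morse lemma of \cite{BB} (see also \cite[Section 5]{Lea}), the space $\X$ is obtained from $f^{-1}(1/2)$, up to homotopy, by coning off such links. These are contractible, so $f^{-1}(1/2)$ is contractible. The group $G$ acts freely on it with quotient $Y$.

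Each simplex $\tau$ of $\widetilde{L}$ determines a flat $\bb{R}^\tau \subset \X$ with origin at the vertex $1$. Send $x \in \tau$ to the point $(m + 1/2)x$ of this flat, and then apply $t^{-m}$. The resulting map $\widetilde{L} \rightarrow f^{-1}(1/2)$ covers $s_m$, and it is equivariant with respect to $q \mapsto t^{-m} q t^m$.
\end{proof}

The next two proofs build $\Gamma$ one vertex at a time. Order the vertices $v_1, \ldots, v_r$ of $L$ so that each $v_i$ with $i > 1$ is adjacent to an earlier one. Choose lifts $t_i \in \widetilde{L}$, with $t_1 = t$. Let $\Gamma_i$ be the subgroup generated by $Q$ and $t_1, \ldots, t_i$. This is the semidirect product of $Q$ with the Artin group on the vertices over $v_1, \ldots, v_i$. Comparing presentations gives
\begin{equation}\label{amalgam}
\Gamma_1 = Q * \langle t \rangle, \qquad \Gamma_i = \Gamma_{i-1} *_{E_i} \left( E_i \times \langle t_i \rangle \right),
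\end{equation}
where $E_i$ is generated by the neighbors of $t_i$ lying over $v_1, \ldots, v_{i-1}$. Our ordering ensures that $\chi(E_i) = \bb{Z}$.

There is a retraction $\psi_i: \Gamma_{i-1} \rightarrow E_i$ that is trivial on $Q$. It sends a generator over $v_j$ to the neighbor of $t_i$ over $v_j$ if there is one, and to the identity otherwise. This respects the commutation relations: if $v_i, v_j, v_l$ are pairwise adjacent then they span a triangle of $L$, and this lifts to a triangle containing $t_i$.

\begin{lemma}\label{kernel}
For each $S \subset \bb{Z}$, the group $K_S$ is a free product of copies of $Q$. In particular, it is acyclic.
\end{lemma}

\begin{proof}
We use the following fact. Let $\Lambda_1 *_E \Lambda_2$ be an amalgam, and let $K'$ be a normal subgroup of $\Lambda_1$ with $K' \cap E = 1$. Then the normal closure $K$ of $K'$ in the amalgam is a free product of conjugates of $K'$. Indeed, $K$ is the kernel of the map to $(\Lambda_1 / K') *_E \Lambda_2$. So it acts on the Bass-Serre tree with trivial edge stabilizers, and each vertex stabilizer is trivial or a conjugate of $K'$. Since $K$ is generated by its vertex stabilizers, the quotient graph is a tree, and the fact follows.

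Put $G_i = G \cap \Gamma_i$, and let $K_i$ be the normal closure in $G_i$ of the $Q_m$ with $m \in S$. The group $G_1$ is the free product of all the $Q_m$. Taking $E = 1$ and $K' = \Lambda_1 = *_{m \in S} Q_m$ shows that $K_1$ is a free product of copies of $Q$. For $i > 1$, the equality $\chi(E_i) = \bb{Z}$ implies that $G_i$ acts transitively on the edges of the Bass-Serre tree of (\ref{amalgam}). Thus
$$G_i = G_{i-1} *_{G \cap E_i} \left( G \cap (E_i \times \langle t_i \rangle) \right).$$
The subgroup $K_{i-1}$ lies in $\ker \psi_i$, and so meets $E_i$ trivially. Hence $K_i$ is a free product of copies of $K_{i-1}$. The lemma follows since $K_r = K_S$.
\end{proof}

We also need finite quotients that separate the $Q_m$. The following statement is closely related to the virtual torsion-freeness studied by Leary-Vankov \cite{LV} and Vankov \cite{Van}. We give a direct proof.

\begin{lemma}\label{finite}
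Let $S \subset \bb{Z}$ be finite and let $m \notin S$. There is a homomorphism from $G$ to a finite group that is trivial on $K_S$ and non-trivial on $Q_m$.
\end{lemma}

\begin{proof}
Choose $k \geq 1$ so that no element of $S$ is congruent to $m$ modulo $k$. We will construct a finite $\Gamma$-set $\Omega$ and a function $\eta: \Omega \rightarrow \bb{Z}/k$ such that
\begin{itemize}
\item[(i)] $\eta(\gamma \omega) = \eta(\omega) + \chi(\gamma)$ for all $\gamma$ and $\omega$, and
\item[(ii)] $Q$ acts non-trivially on $\eta^{-1}(l)$ if and only if $l = 0$.
\end{itemize}
Given this, $G$ preserves $\eta^{-1}(-m)$. The action of $Q_j$ on this set is conjugate to the action of $Q$ on $\eta^{-1}(j - m)$, and the lemma follows.

We construct such a set for each $\Gamma_i$ in turn. Let $\overline{Q}$ be a non-trivial finite quotient of $Q$. For $\Gamma_1 = Q * \langle t \rangle$, take $\Omega = \bb{Z}/k \times \overline{Q}$, with $\eta$ the first projection. Let $t$ add one to the first coordinate. Let $Q$ act by left translation on $\left\{ 0 \right\} \times \overline{Q}$ and trivially elsewhere.

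Now suppose $\Omega$ has been constructed for $\Gamma_{i-1}$. Let $\overline{E}$ be the image of $E_i$ in the permutation group of $\Omega$, and set $\Omega' = \Omega \times \overline{E}$. The group $\Gamma_{i-1}$ acts diagonally, where the action on $\overline{E}$ is by left translation through $\psi_i$. Pull $\eta$ back from the first factor. Since $\psi_i$ is trivial on $Q$, conditions (i) and (ii) continue to hold. What we have gained is that $E_i$ now acts through a \emph{free} action of $\overline{E}$.

Pick $u \in E_i$ with $\chi(u) = 1$, and pick a point $\omega$ in each $E_i$-orbit of $\Omega'$. Define
$$t_i (g \omega) = g u \omega, \qquad g \in E_i.$$
By freeness this is a well-defined permutation of $\Omega'$. It commutes with $E_i$ and increases $\eta$ by one. By (\ref{amalgam}), we have extended the action to $\Gamma_i$.
\end{proof}

\section{Degree-one maps and doubles}

Theorem \ref{main} is proved in Section \ref{proofmain}, and Theorem \ref{chain} in Section \ref{proofchain}. Both proofs apply the reflection trick to a particular 4-dimensional thickening of $Y$, which is built in Section \ref{chamber}.

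\subsection{The chamber and its homology balls}\label{chamber}

In an arbitrary 4-dimensional thickening of $Y$, the maps $s_m$ would have double points. We avoid these by arranging for each $s_m$ to be the graph of a torus-valued function on $L$.

\begin{proposition}\label{V}
There is a compact, oriented, aspherical 4-manifold $V$ with $\pi_1(V) = G$ that has the following properties.
\begin{itemize}
\item[(a)] The boundary $Z = \partial V$ is connected, and $\pi_1(Z) \rightarrow \pi_1(V)$ is surjective.
\item[(b)] For each $m \in \bb{Z}$, the interior of $V$ contains a copy $B_m$ of $B$, and the image of $\pi_1(B_m)$ in $G$ is conjugate to $Q_m$.
\end{itemize}
\end{proposition}

\begin{proof}
Identify $B$ with the second derived neighborhood of $L$. This has the usual handle decomposition, with one handle $U_\tau$ for each simplex $\tau$ of $L$. Two handles meet exactly when one of the simplices is a face of the other. Writing $L_\tau = L \cap U_\tau$ and $I = \left[ 0, 1 \right]$, we have the following descriptions.
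\begin{itemize}
\item For a vertex $v$, the handle $U_v$ is a 4-ball and $L_v$ is a cone.
\item For an edge $e$, we have $(U_e, L_e) = I \times (D^3, c_e)$. Here $c_e$ is the cone on a finite subset of $\partial D^3$, with one point for each triangle containing $e$. The ends $\partial I \times D^3$ are the intersections with the two vertex handles.
\item For a triangle $\sigma$, we have $(U_\sigma, L_\sigma) = L_\sigma \times (D^2, 0)$, and $L_\sigma$ is a hexagon. Its sides correspond to the six proper faces of $\sigma$. The handle of such a face meets $U_\sigma$ in the product of the corresponding side with $D^2$.
\end{itemize}
We choose the product structures so that $U_\sigma$ is attached to $U_e$ by a map of the form
$$\mathrm{id} \times j_{\sigma, e}: I \times D^2 \longrightarrow I \times \partial D^3.$$
To do this, first choose them on the $U_e$, using that $(B, L)$ is a product along each open edge. This trivializes the normal disk bundle of $L_\sigma$ over three disjoint sides. Once these trivializations are given the same orientation, they extend over $L_\sigma$.

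There is a PL map $p: L \rightarrow L$ with $p(L_\tau) \subset \tau$ for all $\tau$. It collapses $L_v$ to $v$, it projects $L_e = I \times c_e$ to $I \cong e$, and it is extended arbitrarily over the hexagons. This map preserves each simplex, and so it is homotopic to the identity.

\medskip

\noindent \emph{Step 1: Enlarging the handles.} For each simplex $\tau$ of $L$, consider the torus
$$T_\tau = \Big\{ y \in (\bb{R}/\bb{Z})^\tau \; \Big| \; \sum_v y_v = 0 \Big\}.$$
This has the same dimension as $\tau$, and $T_{\tau'} \subset T_\tau$ when $\tau'$ is a face of $\tau$. Define
$$\widehat{U}_\sigma = L_\sigma \times T_\sigma, \qquad \widehat{U}_e = I \times T_e \times D^2.$$
For each edge $e$ of a triangle $\sigma$, choose a $T_e$-invariant annular neighborhood $R_{\sigma, e}$ of the circle $T_e$ in $T_\sigma$. Choose also $T_e$-equivariant embeddings
$$\iota_{\sigma, e}: R_{\sigma, e} \longrightarrow T_e \times \partial D^2$$
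that send $0$ into $\left\{ 0 \right\} \times \partial D^2$ and that, for fixed $e$, have disjoint images. Glue $\widehat{U}_\sigma$ to $\widehat{U}_e$ by $\mathrm{id} \times \iota_{\sigma, e}$, over the side of $L_\sigma$ that corresponds to $e$. The gluing regions are disjoint 3-dimensional submanifolds of the boundaries, so the result is a 4-manifold $\widehat{U}$.

We now embed the original 1-handles and 2-handles in $\widehat{U}$. Identify $D^2$ with a small disk around $0$ in $T_\sigma$, contained in all three annuli. This gives $U_\sigma \subset \widehat{U}_\sigma$. Next, let $J_e \subset T_e$ be an arc around $0$ such that the disks $\iota_{\sigma, e}(D^2)$ lie in the interior of $J_e \times \partial D^2$. We are free to reflect any $\iota_{\sigma, e}$ across the core of its annulus. After doing so where necessary, the disk theorem provides a homeomorphism $\partial D^3 \rightarrow \partial(J_e \times D^2)$ that carries $j_{\sigma, e}$ to $\iota_{\sigma, e} \vert_{D^2}$ for every $\sigma$ containing $e$. Coning identifies $D^3$ with $J_e \times D^2$ in such a way that
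\begin{equation}\label{slice}
c_e \subset \left\{ 0 \right\} \times D^2.
\end{equation}
This gives inclusions $U_e \subset \widehat{U}_e$ that are compatible with the attaching maps.

The part of $\partial U_v$ that meets the other handles of $B$ is now a 3-dimensional submanifold of $\partial \widehat{U}$. Attach each $U_v$ to $\widehat{U}$ along it, and call the resulting compact 4-manifold $\widehat{B}$. Then $B \subset \widehat{B}$, and $L$ lies in the interior. The orientation of $B$ extends to $\widehat{B}$, since each enlarged handle is connected and orientable, and each enlarged gluing region is connected and contains the original one.

\medskip

\noindent \emph{Step 2: A shear.} For $x \in L_\tau$, the barycentric coordinates of $p(x) \in \tau$ sum to one. Reducing them modulo $\bb{Z}$ gives an element $\overline{p}(x) \in T_\tau$. Note that $\overline{p}$ vanishes on each $L_v$, and on $L_e = I \times c_e$ it depends only on the coordinate in $I$. Define $h: \widehat{B} \rightarrow \widehat{B}$ to be the identity on each $U_v$, and set
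$$h(x, y) = (x, y + \overline{p}(x)) \ \text{ on } \widehat{U}_\sigma, \qquad h(x, y, w) = (x, y + \overline{p}(x), w) \ \text{ on } \widehat{U}_e.$$
These formulas agree on overlaps because the $\iota_{\sigma, e}$ are equivariant. So $h$ is a PL homeomorphism.

By (\ref{slice}), the translates of $L_\tau$ by distinct elements of $T_\tau$ are disjoint. The union of all such translates is therefore an embedded copy in $\widehat{B}$ of the 2-dimensional polyhedron
$$Y' = \bigcup_\tau L_\tau \times T_\tau \; \subset \; L \times (\bb{R}/\bb{Z})^{L^0}.$$
For every $m$, this contains $h^m(L) = \left\{ (x, m \overline{p}(x)) \mid x \in L \right\}$.

Attach an exterior collar to $\widehat{B}$, and let $V$ be a regular neighborhood of $Y'$ in the interior of the result. We have $V - Y' \cong Z \times \left[ 0, 1 \right)$. Since $Y'$ has codimension two, paths in $V$ with endpoints in $Z$ can be pushed off $Y'$, and this proves (a). Let $B_m$ be a regular neighborhood of $h^m(L)$ in the interior of $V$. By uniqueness of regular neighborhoods, $B_m \cong h^m(B) \cong B$.

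\medskip

\noindent \emph{Step 3: The homotopy type.} Consider the map
$$\phi: Y' \longrightarrow Y, \qquad \phi(x, y) = y + \tfrac{1}{2} p(x).$$
We have $\phi \circ h^m \vert_L = s_m \circ p$, which is homotopic to $s_m$. By Lemma \ref{level}, the remaining assertions follow if $\phi$ is a homotopy equivalence.

Let $Y'(\tau)$ be the union of the $L_{\tau'} \times T_{\tau'}$ over all faces $\tau'$ of $\tau$, including $\tau$ itself. Let $Y(\tau) = Y \cap (\bb{R}/\bb{Z})^\tau$. These subpolyhedra cover $Y'$ and $Y$, and they satisfy
$$Y'(\tau) \cap Y'(\tau') = Y'(\tau \cap \tau'), \qquad Y(\tau) \cap Y(\tau') = Y(\tau \cap \tau'),$$
where both intersections are empty if $\tau$ and $\tau'$ are disjoint. By the gluing lemma for homotopy equivalences, it suffices to check that each restriction $\phi: Y'(\tau) \rightarrow Y(\tau)$ is a homotopy equivalence.

For $x \in L_\tau$, the map $\phi$ takes $\left\{ x \right\} \times T_\tau$ homeomorphically onto $Y(\tau)$. Since $L_\tau$ is contractible, we need only see that $L_\tau \times T_\tau \hookrightarrow Y'(\tau)$ is a homotopy equivalence. For a vertex there is nothing to prove. For an edge $e$, the space $Y'(e)$ is obtained from $L_e \times T_e$ by attaching two cones $L_v$, each along a copy of the tree $c_e$. For a triangle $\sigma$, we first attach to $L_\sigma \times T_\sigma$ the three spaces $I \times c_e \times T_e$, each along a deformation retract $I \times \left\{ \mathrm{pt} \right\} \times T_e$. We then attach three cones $L_v$. Each is attached along a tree, namely a side of the hexagon with some $c_e$ at either end. None of these attachments changes the homotopy type.
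\end{proof}

The next observation will be used twice. Suppose $X'$ is obtained from a connected complex $X$ by attaching cones on finitely many acyclic subcomplexes. Let $K$ be the kernel of the surjection $\pi_1(X) \rightarrow \pi_1(X')$, and let $X_K$ be the corresponding cover of $X$. The universal cover of $X'$ is obtained from $X_K$ by attaching cones on copies of the same acyclic complexes, and so
\begin{equation}\label{cones}
H_*(\widetilde{X'}) \cong H_*(X_K).
\end{equation}

For a finite set $S \subset \bb{Z}$, let $V_S$ be the complex obtained from $V$ by attaching a cone on $B_m$ for each $m \in S$. Its fundamental group is $G / K_S$. Since $V$ is aspherical, (\ref{cones}) and Lemma \ref{kernel} show that the universal cover of $V_S$ is acyclic. Hence \emph{$V_S$ is aspherical}.

When $S$ has one element we can replace $V_S$ by a manifold. Define
$$V(m) = (V - \mathrm{int}\, B_m) \cup_{\partial B} C.$$
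This is a compact, oriented 4-manifold with boundary $Z$. Since $C$ is contractible, we have
$$V(m) \simeq V(m) / C = V / B_m \simeq V_{\left\{ m \right\}},$$
so $V(m)$ is aspherical. The identity of $\partial B$ extends to a map $B \rightarrow C$, and we extend this by the identity to get
\begin{equation}\label{pinch}
q_m: V \longrightarrow V(m).
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Triangulate $Z = \partial V$, and let $N = \D(X_\bullet)$ be the manifold obtained by taking all sixteen chambers equal to $V$. Let $H \subset N$ be the union of the eight chambers for which the $\epsilon_1$-coordinate of $c$ is zero. This is connected, and its boundary $\Sigma$ is the union of the copies of $Z_1$ in these chambers. Translation by $\epsilon_1$ exhibits $N$ as the double
$$N = H \cup_\Sigma \overline{H}.$$

Given $\alpha = (m, m') \in \bb{Z}^2$, form $H_\alpha$ from $H$ by replacing the chamber $c = 0$ with $V(m)$, and the chamber $c = \epsilon_0$ with $V(m')$. This still has boundary $\Sigma$. For $\alpha, \beta \in \bb{Z}^2$, set
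$$N_{\alpha, \beta} = H_\alpha \cup_\Sigma \overline{H}_\beta.$$
By Lemma \ref{davis}, $N$ and all of the $N_{\alpha, \beta}$ are closed, oriented, aspherical 4-manifolds. The maps (\ref{pinch}) combine to give $N \rightarrow N_{\alpha, \beta}$. This map is the identity away from four disjoint copies of $B$, and it sends these to copies of $C$. It therefore has degree one. Since $B$ and $C$ are both acyclic, the Mayer-Vietoris sequence shows that it is an isomorphism on homology.

Fix $n \geq 4$ and let $\Theta = (S^1)^{n-4}$. We will take $M = N \times \Theta$, and the $M_i$ will be chosen from among the $N_{\alpha, \beta} \times \Theta$. It remains to show that infinitely many of the functions
\begin{equation}\label{counts}
F \longmapsto \vert \Hom(\pi_1(N_{\alpha, \beta} \times \Theta), F) \vert
\end{equation}
are distinct.

Take a vertex of $Z$ as base point. This lies in $Z_0$, so it is common to the chambers $0$ and $\epsilon_0$. The inclusions of these two chambers induce homomorphisms $\kappa, \kappa': G \rightarrow \pi_1(H)$. For a finite group $F$, write
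$$R(F) = \Hom_\Sigma(\pi_1(H), F).$$

\medskip
\noindent \emph{Claim: Every $\rho \in R(F)$ satisfies $\rho \circ \kappa = \rho \circ \kappa'$.}
\medskip

By Proposition \ref{V}(a), each element of $G$ is represented by an edge loop in $Z$. An edge of $Z$ consists of two outer segments in $Z_0$ and a middle segment in $Z_1$. Compare the copies of this edge in the chambers $0$ and $\epsilon_0$. The outer segments are identified in $H$, and the two middle segments together form a loop in $\Sigma$. The flat bundle defined by $\rho$ has trivial holonomy around that loop. Its parallel transport along the two copies of the edge is therefore the same, and the claim follows.

\medskip

Let $R_m(F) \subset R(F)$ be the set of those $\rho$ for which $\rho \circ \kappa$ is trivial on $Q_m$. By van Kampen's theorem, $\pi_1(H_{(m, m')})$ is the quotient of $\pi_1(H)$ by the normal closure of $\kappa(Q_m)$ and $\kappa'(Q_{m'})$. So the claim gives
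\begin{equation}\label{intersection}
\Hom_\Sigma(\pi_1(H_{(m, m')}), F) = R_m(F) \cap R_{m'}(F).
\end{equation}

Next we show that the sets $R_m(F)$ determine $m$. There is a folding map $H \rightarrow V$ that is the identity on each chamber. It sends $\Sigma$ into $Z_1$, which is a disjoint union of balls. Composing with this map shows that every homomorphism $G \rightarrow F$ has the form $\rho \circ \kappa$ for some $\rho \in R(F)$. By Lemma \ref{finite}, whenever $m \neq m'$ there is thus a finite group $F$ with $R_m(F) \neq R_{m'}(F)$.

Apply Lemma \ref{gram} to the indicator functions of the sets $R_m(F)$, viewed as vectors in $\bb{R}^{R(F)}$. We conclude that infinitely many of the functions
\begin{equation}\label{firstgram}
F \longmapsto \vert R_m(F) \cap R_{m'}(F) \vert
\end{equation}
are distinct.

Now choose a set $P$ with one point in each component of $\Sigma \times \Theta$, and consider the vectors
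$$x_\alpha(F) = z_F(H_\alpha \times \Theta) \in \bb{R}^{\R(\Sigma \times \Theta, P; F)}.$$
A homomorphism that is trivial on the loops in $\Sigma \times \Theta$ is trivial on $\pi_1(\Theta)$. So (\ref{trivialcoord}) and (\ref{intersection}) show that the coordinate of $x_{(m, m')}(F)$ at the trivial bundle is
$$\vert F \vert^{\vert P \vert - 1} \cdot \vert R_m(F) \cap R_{m'}(F) \vert.$$
By what we know about (\ref{firstgram}), infinitely many of the functions $F \mapsto x_\alpha(F)$ are distinct. On the other hand, the map $H \rightarrow H_\alpha$ is the identity on $\Sigma$ and is surjective on $\pi_1$. The coordinates of $x_\alpha(F)$ are therefore non-negative integers bounded by those of $z_F(H \times \Theta)$. In particular, for fixed $F$ there are only finitely many vectors $x_\alpha(F)$.

We can now apply Lemma \ref{gram} a second time. It shows that infinitely many of the functions $F \mapsto \langle x_\alpha(F), x_\beta(F) \rangle$ are distinct. By (\ref{gluing}), these are the functions (\ref{counts}) multiplied by the fixed factor $\vert F \vert^{\vert P \vert - 1}$. This proves Theorem \ref{main}. \qed

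\subsection{Descending chains}\label{proofchain}

In higher dimensions we can kill the groups $Q_m$ one after another. The tool for this is the manifold version of Quillen's plus construction \cite{Hau}, \cite{GT}, which we use in the following form. Let $X$ be a closed, connected, oriented, smooth manifold of dimension $n \geq 5$. Let $\Pi$ be a perfect normal subgroup of $\pi_1(X)$ that is the normal closure of finitely many elements. Then there is a closed smooth $n$-manifold $X^+$ and a map $X \rightarrow X^+$ such that
\begin{itemize}
\item the induced map on $\pi_1$ is surjective with kernel $\Pi$, and
\item the induced map on homology is an isomorphism for every system of local coefficients on $X^+$.
\end{itemize}
In particular, $X^+$ can be oriented so that the map has degree one.

\medskip

We now prove Theorem \ref{chain}. Let $N$ and $\Theta$ be as in the previous section, and put $M^{(0)} = N \times \Theta$. For $i \geq 0$, let $N_i$ be the complex obtained from $N$ by replacing the chamber $c = 0$ with $V_{\left\{ 1, \ldots, i \right\}}$. This is aspherical by Lemma \ref{davis}. The kernel $\Pi_i$ of $\pi_1(N) \rightarrow \pi_1(N_i)$ is the normal closure of the images of $Q_1, \ldots, Q_i$ from that chamber. Since $N$ and $N_i$ are both aspherical, (\ref{cones}) shows that $\Pi_i$ is an acyclic group.

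View $1 = \Pi_0 \subset \Pi_1 \subset \Pi_2 \subset \cdots$ as normal subgroups of $\pi = \pi_1(M^{(0)})$. Each is perfect and is the normal closure of finitely many elements. We may therefore define $M^{(i)}$ inductively as the plus construction of $M^{(i-1)}$ with respect to $\Pi_i / \Pi_{i-1}$. This gives degree-one maps $M^{(i-1)} \rightarrow M^{(i)}$, with $\pi_1(M^{(i)}) = \pi / \Pi_i$. The universal cover of $M^{(i)}$ has homology
$$H_*(M^{(i)}; \bb{Z}\left[ \pi / \Pi_i \right]) \cong H_*(M^{(0)}; \bb{Z}\left[ \pi / \Pi_i \right]) \cong H_*(\Pi_i),$$
so it is acyclic. Hence $M^{(i)}$ is aspherical.

Finally, suppose $i < j$. For each finite group $F$ we have an inclusion of finite sets
$$\Hom(\pi / \Pi_j, F) \subset \Hom(\pi / \Pi_i, F).$$
Projecting $N \times \Theta$ to $N$ and folding $N$ onto $V$ gives a homomorphism $\pi \rightarrow G$. Compose this with a homomorphism $G \rightarrow F$, provided by Lemma \ref{finite}, that is trivial on $Q_1, \ldots, Q_i$ and not on $Q_j$. The result is trivial on $\Pi_i$ and not on $\Pi_j$, so the inclusion is strict for this $F$. It follows that $\pi_1(M^{(i)})$ and $\pi_1(M^{(j)})$ are not isomorphic. \qed

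\begin{remark}
Our argument does not give Theorem \ref{chain} in dimension four. The homology balls $B_m$ overlap, so only one of them can be exchanged for $C$ in any given chamber, and the plus construction quoted above requires $n \geq 5$. This is why the proof of Theorem \ref{main} compares several chambers through Lemma \ref{gram}, instead of using a nested sequence of quotients.
\end{remark}

\end{document}
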